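# Elastic Stability of Compressible Diluted Magnets with Line Defects or Clustered Vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renormalization group arguments predict that quenched disorder protects an Ising transition against weak compressibility. We prove this, without perturbation theory, for three classes of diluted magnets. The first is a three-dimensional magnet with line defects of broadly distributed strength. The second is a quantum magnet with broadly distributed transverse fields. The third has vacancies with a weak, slowly decaying tendency to cluster. In each class the rigid specific heat is bounded, so a weak magnetoelastic coupling produces no volume jump and only reparametrizes the rigid critical behavior. For sufficiently broad disorder the free energy is infinitely differentiable. The classical three-dimensional magnet with independent point vacancies alone remains open.

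## 1 Introduction

A magnet whose specific heat diverges cannot reach its critical point on a compressible lattice, because a first-order transition intervenes [1-3]. Shapir and Galam [4] argued that dilution removes this instability. Disorder is relevant when the pure specific heat exponent is positive [5], and in $4-\epsilon$ dimensions they found the resulting random fixed point stable against the magnetoelastic coupling (MEC). Later field-theoretic work in three dimensions supports this picture [6].

The conclusion requires a bounded rigid specific heat, which the known theorems do not supply. Chayes et al. [7] bound a correlation length exponent. The rounding theorems [8] exclude a latent heat in low dimensions but allow a divergent specific heat, and such a divergence is in fact predicted for the planar diluted Ising model [9]. Recent rigorous work on that model concerns crossings and interfaces [10].

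The closest earlier results concern disorder that varies in one direction only. McCoy and Wu [11] predicted a smooth free energy, and smoothness was proved for a continuum limit of their model [12]. In higher dimensions similar behavior is expected from strong-disorder renormalization [13] and from the theory of correlated disorder [14]. We know of no earlier proof that the specific heat of a three-dimensional short-range Ising ferromagnet stays bounded through its transition.

In the present article we give such proofs. With $K$ the reduced exchange and $f(K)$ the reduced rigid free energy, the results are as follows.

- **Line defects, dimension $D+1$.** If the exchange along the lines has a tail $e^{-2bu}$, then $f$ has $n$ continuous derivatives for every $n<\frac2D(1+K/b)$. In three dimensions the specific heat is continuous for all $K>b$. For $b=0$, $f$ is infinitely differentiable.
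- **Quantum magnets, dimension $D$.** If transverse fields below $\tau$ have probability about $\tau^\kappa$, the ground-state energy has $n$ continuous derivatives for every $n<\frac2D(1+1/\kappa)$.
- **Clustered vacancies, any dimension.** If the vacancy concentration has correlations $\theta^2r^{-a}$ with $0<a<1$, then $f''$ has an explicit bound of order $\theta^{-2}$.

The idea behind the first two results is that the slowest spins can be frozen at very little cost. Frozen spins screen correlations, and the disorder average then smooths each screened region. Section 2 makes this precise. Section 3 treats clustered vacancies, and Section 4 discusses the scope of the results.

## 2 Frozen-spin analysis

We use Domb's uniform-strain model, as in Ref. [4]:

$$
H=\frac{N\phi}{2}(w-w_0)^2-[J_0+J_1(w-w_0)]\sum_{e=\langle ij\rangle}c_eS_iS_j . \tag{1}
$$

Here $w$ is the volume per site, $J_0>0$, and the $c_e\ge0$ are quenched, with $c_e=0$ at a vacancy. Put

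$$
K=\beta[J_0+J_1(w-w_0)],\qquad K_0=\beta J_0,\qquad \lambda=\beta J_1^2/\phi .
$$

Let $f(K)=\lim N^{-1}\ln Z$ for the rigid lattice with couplings $Kc_e$. This function is self-averaging, convex and even. Its slope is at most $\Lambda$, the mean of $\sum_e c_e$ per site. We call $f''$ the specific heat. Integration over $w$ gives the free energy $g$ of the compressible magnet:

$$
-\beta g=\max_K\Big[f(K)-\frac{(K-K_0)^2}{2\lambda}\Big]. \tag{2}
$$

Every maximizer lies in $[K_0,K_0+\lambda\Lambda]$.

Suppose that $f''\le C^*$ near this interval and that $\lambda C^*<1$. The bracket is then strictly concave there, so the maximizer is unique and satisfies

$$
K=\beta\Big[J_0+\frac{J_1^2}{\phi}f'(K)\Big],\qquad 
\frac{dK}{d\beta}=\frac{K/\beta}{1-\lambda f''(K)} . \tag{3}
$$

Thus $K(\beta)$ is bi-Lipschitz. The volume and energy are continuous and the specific heat is bounded. If $f$ is of class $C^n$ with $n\ge2$, so is $g$.

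The spontaneous magnetization equals that of the rigid magnet at $K(\beta)$. To see this, add a reduced field $h$ and let $K_h$ be a maximizer, so that $K_h\to K$ as $h\downarrow0$. By convexity in $h$, the difference quotient of (2) lies between

$$
\frac{f(K,h)-f(K,0)}{h}\quad\text{and}\quad\frac{f(K_h,h')-f(K_h,0)}{h'}
$$

for any $h'\ge h$. Let $h\downarrow0$ and then $h'\downarrow0$. The exponents of the magnetization are therefore unchanged. We call the magnet *elastically stable* when all these conclusions hold.

Conversely, if $f''$ has no upper bound, $K^2/2\lambda-f$ is nonconvex for every $\lambda$, and the volume jumps at some $K_0$. The problem is thus to bound $f''$. We need two estimates.

**Screening estimate.** *Take a finite Ising ferromagnet with nonnegative fields, whose sites are partitioned into columns. Freeze each column to $+1$ independently with probability $q$. Suppose that every path from a site $o$ to a set $B$ visits at least $L$ columns. Let $\delta m_o$ be the increase of $\langle S_o\rangle$ when $B$ is also frozen to $+1$. Then*

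$$
E\,\delta m_o\le(1-q)^L . \tag{4}
$$

*Proof.* We adapt the random-current argument for exponential decay in a field [16]. Represent fields by bonds to a ghost site $\mathfrak g$. Let $G_2$ be the system with an added field $h$ on the chosen columns. Let $G_1$ have, in addition, separate ghost bonds of strength $h'$ at the sites of $B$.

A current assigns integers $n_e\ge0$ to the bonds and has weight $\prod_e J_e^{n_e}/n_e!$. Its sources are the sites with odd total current. Let $Z_i(G)$ be the total weight of sourceless currents in system $i$. The magnetization $m_i$ at $o$ is the weight with sources $\{o,\mathfrak g\}$, divided by $Z_i(G)$.

Consider pairs $(n_1,n_2)$ with $n_i$ on $G_i$. The switching lemma [15, Lemma 2.2] states that two totals are equal:

- the weight of pairs with sources $(\emptyset,\{o,\mathfrak g\})$;
- the weight of pairs with sources $(\{o,\mathfrak g\},\emptyset)$ in which $n_1+n_2$ joins $o$ to $\mathfrak g$ along bonds of $G_2$.

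Hence $m_1-m_2$ is the normalized weight of the pairs with sources $(\{o,\mathfrak g\},\emptyset)$ that have no such connection.

Sort these pairs by the cluster $\mathcal C$ of $o$ along bonds of $G_2$. No bond of $G_2$ that leaves $\mathcal C$ carries current. The extra ghost bonds at $\mathcal C\cap B$ carry an odd total, so $\mathcal C$ meets $B$. Outside $\mathcal C$ both currents are sourceless. Therefore

$$
m_1-m_2=\sum_{\mathcal C}W(\mathcal C)\,r_1(\mathcal C)\,r_2(\mathcal C),\qquad 
r_i(\mathcal C)=\frac{Z_i(G\setminus\mathcal C)}{Z_i(G)}, \tag{5}
$$

where $W\ge0$ depends neither on $h$ nor on the chosen columns.

Let $h_y$ be the added field at a site $y$. By the Griffiths inequalities,

$$
\frac{\partial\ln r_i}{\partial h_y}=
\begin{cases}
\langle S_y\rangle_{G\setminus\mathcal C}-\langle S_y\rangle_G\le0, & y\notin\mathcal C,\\
-\langle S_y\rangle_G\le-\tanh h_y, & y\in\mathcal C .
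\end{cases}
$$

Each term of (5) is thus at most its value at $h=0$. It vanishes as $h\to\infty$ if $\mathcal C$ meets a chosen column. At $h=0$ the terms sum to at most 1. A fixed $\mathcal C$ avoids all chosen columns with probability at most $(1-q)^L$. Averaging and then letting $h'\to\infty$ proves (4). ∎

Call a positive random variable *regular* if its logarithm has a smooth density $\rho$ with $\int(\rho^{(k)})^2/\rho<\infty$ for every $k$. Gamma and Weibull laws are regular, as are suitable narrow peaks of compact support. Finite mixtures of regular laws are regular.

**Smoothing estimate.** *Let $X$ be a bounded function of $\nu$ independent regular variables, drawn from finitely many laws. It may also depend on other variables independent of these. Let $E_t$ be the average when the regular variables are all multiplied by $e^t$. Then*

$$
|\partial_t^kE_tX|\le c_k\,\nu^{k/2}\,(E_tX^2)^{1/2}. \tag{6}
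$$

*Proof.* The derivatives act on the product density, so $\partial_t^kE_tX=E_t[XY]$ with

$$
Y=(-1)^k\sum_{|\alpha|=k}\frac{k!}{\alpha!}\prod_{i:\,\alpha_i>0}\frac{\rho_i^{(\alpha_i)}}{\rho_i}.
$$

Every factor has mean zero and finite variance. Terms involving different sets of variables are therefore orthogonal. There are $O(\nu^k)$ such sets, each with a bounded number of terms. The Cauchy–Schwarz inequality gives (6). ∎

Absorbing a change of temperature into the law of the disorder is the mechanism of Refs. [5,7,17]. We will combine it with the freezing of slow spins, which is suggested by strong-disorder renormalization [13].

### 2.1 Classical magnets with line defects

Label the sites by $(x,z)\in\mathbb Z^D\times\mathbb Z$.

- The axial bonds of column $x$ have $c_e=\zeta_x$.
- The transverse bonds between columns $x$ and $y$ have $c_e=\epsilon_e\xi_{xy}$.
- The vacancy variables $\epsilon_e\in\{0,1\}$ are drawn independently, either bond by bond or line by line, at any concentration.

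The families $\zeta$, $\xi$, $\epsilon$ are independent of one another. The $\zeta_x$ are i.i.d. and regular with finite mean. The $\xi_{xy}$ are i.i.d., regular and bounded. We assume that

$$
\lim_{u\to\infty}\frac{-\ln P(\zeta>u)}{2u}=b<\infty,\qquad\text{and put}\quad \kappa=b/K. \tag{7}
$$

Both laws may be arbitrarily narrow, apart from a tail of arbitrarily small total weight.

Set $t=\ln K$ and restrict $K$ to a small compact interval $I\subset(0,\infty)$. Regard all observables as functions of the actual couplings, so that $t$ enters only through their law. Give axial bonds the weight $e^{K\zeta(SS'-1)}$, which changes $f$ by a linear function of $K$. We first take columns of finite length $M$ with free ends, and write $f^M$ for the resulting free energy.

**Cost of freezing.** For small $\tau$, freeze to $+1$ every column with $e^{-2K\zeta_x}\le\tau$. Let $q$ be the density of these columns and $f^M_\tau$ the free energy after freezing.

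Fix the spins on these columns, omit their axial weights, and sum over all other spins. The result is a polynomial in the fixed spins with nonnegative coefficients. It is therefore largest when they all equal $+1$. The omitted weights sum to at most $2(1+\tau)^M$ per column. Hence

$$
0\le f^M-f^M_\tau\le q\,(\tau+M^{-1}\ln2). \tag{8}
$$

**Smoothness after freezing.** Multiply all transverse couplings by $s\in[0,1]$. Let $\langle\cdot\rangle_{s,L}$ be the state in which all columns outside $[-L,L]^D$ are frozen as well. For a transverse bond $e=\langle ij\rangle$ attached to the central column, with actual coupling $J_e$, define

$$
X_L=J_e\int_0^1\langle S_iS_j\rangle_{s,L}\,ds .
$$

By the Griffiths inequalities $X_L$ decreases to a limit $X_\infty$.

Integrating $\partial_s\ln Z$ with plus boundary conditions expresses $f^M_\tau$ as a sum of two terms. The first is the free energy of the decoupled columns, which is the average of a bounded function of one regular variable. The second is $E_tX_\infty$, summed over the $D$ directions and averaged over the height $z$.

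The disorder can be generated in two independent steps. First mark each column with probability $q$. Then give every column an axial coupling conditioned not to meet the freezing rule. The coupling of a marked column is irrelevant once that column is frozen, so the screening estimate applies.

The function $S_i+S_j-S_iS_j$ is increasing. By the FKG inequality, freezing further columns thus raises $\langle S_iS_j\rangle$ by at most $\delta m_i+\delta m_j$. Since $J_e\le J_{\max}$ on $I$, Eq. (4) gives

$$
E_t(X_L-X_{2L})^2\le J_{\max}\,E_t(X_L-X_{2L})\le2J_{\max}^2e^{-qL}.
$$

The difference $X_L-X_{2L}$ involves $O(L^D)$ regular variables, however long the columns are. Apply (6) to

$$
X_\infty=X_1-\sum_{L=1,2,4,\dots}(X_L-X_{2L}).
$$

The differentiated series converges uniformly on $I$, and for $k\ge1$

$$
|\partial_t^kf^M_\tau|\le c_k\Big(1+\sum_{L=1,2,4,\dots}L^{kD/2}e^{-qL/2}\Big)\le c_k'\,q^{-kD/2}. \tag{9}
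$$

The constants depend on neither $M$ nor $\tau$. By the Arzelà–Ascoli theorem, $f^M_\tau$ converges with all its derivatives along a subsequence $M\to\infty$. The limit $f_\tau$ obeys (9), and (8) gives $|f-f_\tau|\le q\tau$.

**Removal of the cutoff.** Fix $\eta>0$ and let $\kappa$ denote its value at the center of $I$. If $I$ and $\tau$ are small enough, (7) gives $\tau^{\kappa+\eta}\le q\le\tau^{\kappa-\eta}$ throughout $I$. In the supremum norm on $I$,

$$
\|f-f_\tau\|\le\tau^{1+\kappa-\eta},\qquad 
\|f_\tau^{(k)}\|\le c_k'\,\tau^{-(\kappa+\eta)kD/2}. \tag{10}
$$

Put $\psi_j=f_{2^{-j-1}}-f_{2^{-j}}$. For $n<k$, the Landau–Kolmogorov inequality on an interval gives

$$
\|\psi_j^{(n)}\|\le c\big(\|\psi_j\|+\|\psi_j\|^{1-n/k}\|\psi_j^{(k)}\|^{n/k}\big)\le c'\,2^{-j\gamma},
$$

where

$$
\gamma=(1+\kappa-\eta)\Big(1-\frac nk\Big)-(\kappa+\eta)\frac{nD}{2}.
$$

If $\kappa nD/2<1+\kappa$, then $\gamma>0$ for small $\eta$ and large $k$. The series $f=f_{2^{-j_0}}+\sum_{j\ge j_0}\psi_j$ then converges in $C^n$. We have proved the following.

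**Result 1.** *The rigid free energy is of class $C^n$ near every $K>0$ for which*

$$
n<\frac2D\Big(1+\frac1\kappa\Big). \tag{11}
$$

*For $b=0$ it is of class $C^\infty$ on $K>0$. On every compact temperature range with $K_0>(D-1)b$, the magnet (1) is elastically stable for all sufficiently weak MEC.*

In three dimensions the last condition is $K_0>b$. Broad tails need not destroy the paramagnetic phase. For exponential or stretched exponential tails, correlations still decay when the transverse exchange is weak enough [18]. The Curie point can therefore lie inside the range covered by Result 1.

### 2.2 Quantum magnets

We now take point disorder on $\mathbb Z^D$ at zero temperature. The rigid Hamiltonian is

$$
H=-K\sum_{\langle xy\rangle}\epsilon_{xy}\,\sigma^z_x\sigma^z_y+\sum_x\Gamma_x(1-\sigma^x_x). \tag{12}
$$

The $\epsilon_{xy}\in\{0,1\}$ describe independent bond dilution, or are products of independent site occupations. The fields $\Gamma_x$ are i.i.d., regular and independent of the dilution, with

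$$
\lim_{\tau\to0}\frac{\ln P(\Gamma<\tau)}{\ln\tau}=\kappa<\infty .
$$

An example is the density proportional to $\Gamma^{\kappa-1}e^{-\Gamma}$. Such fields leave a paramagnetic phase at small $K$ [18].

Let $f$ be minus the ground-state energy per site. Equation (2) holds with $\beta=1$, and the control parameter is now $K_0$, with $dK/dK_0=(1-\lambda f'')^{-1}$.

We have $f(K)=K\tilde f(t)$, where $\tilde f$ refers to unit exchange and fields $e^{-t}\Gamma_x$. The whole dependence on $t$ is thus carried by the law of the fields, and the exchange may remain two-valued.

Work first at inverse temperature $M$. The Trotter formula represents the system as a limit of classical ferromagnets whose columns run in imaginary time.

Freeze every site whose actual field is at most $\tau$, in two steps:

1. Delete its field term, an operator of norm at most $2\tau$. This makes its $\sigma^z$ a conserved quantity.
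2. Keep only the sector in which all these $\sigma^z$ equal $+1$. By the positivity argument used for (8), this sector has the largest partition function.

It follows that

$$
|\tilde f^M-\tilde f^M_\tau|\le q\,(2\tau+M^{-1}\ln2).
$$

The screening estimate is uniform in the Trotter number, so it holds for $\langle\sigma^z_o\rangle$. The same is true of the Griffiths and FKG comparisons. A decoupled unfrozen site contributes $M^{-1}\ln(1+e^{-2M\Gamma})$, which is bounded. The derivation of (9) therefore applies with $X_L$ built from $\langle\sigma^z_x\sigma^z_y\rangle$. Letting $M\to\infty$ gives (10), up to a constant factor, and the cutoff is removed as before.

**Result 2.** *At any dilution, the ground-state energy of (12) is of class $C^n$ on $K>0$ for every $n$ satisfying (11). It is of class $C^\infty$ if $\kappa=0$. If $(D-1)\kappa<1$, the magnet is elastically stable on every compact range of $K_0>0$ for all sufficiently weak MEC.*

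This covers every $\kappa<1$ in two dimensions and every $\kappa<1/2$ in three.

## 3 Block analysis of clustered vacancies

We now show that vacancies alone can stabilize the magnet. Consider (1) on $\mathbb Z^d$ with $c_e=\epsilon_e\in\{0,1\}$. Given the local concentrations $p_e$, the bonds are present independently with probabilities

$$
p_e=p+\theta\sum_{j\ge1}2^{-ja/2}\,\omega_j(e),\qquad 0<a<1. \tag{13}
$$

For $e=\langle x,x+\hat e_i\rangle$, the variable $\omega_j(e)$ belongs to the dyadic cube of side $2^j$ containing $x$. These variables are i.i.d., with a $C^2$ density $\rho$ on the real line supported in $[-1,1]$. We take $\theta>0$ small enough that $p_e$ stays in a compact subset of $(0,1)$.

The covariance of two concentrations is of order $\theta^2r^{-a}$, where $r$ is the side of the smallest dyadic cube containing both. This is a hierarchical version of the disorder of Ref. [14].

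Let $F_j=2^{-jd}E\ln Z$ for a dyadic cube of side $2^j$ with free boundaries. Cutting the cube into its $2^d$ subcubes removes $d\,2^{j(d-1)}$ bonds and lowers $\ln Z$ by an amount $Y_j$. Thus

$$
F_j-F_{j-1}=2^{-jd}EY_j,\qquad 0\le Y_j\le Kd\,2^{j(d-1)} .
$$

In particular $F_j$ converges to a limit $f$. This limit is self-averaging. Indeed, cutting into cubes of side $2^j$ and dropping the levels above $j$ leaves independent cubes, with a mean error per site that vanishes as $j\to\infty$.

All bonds of the cube share one variable $\omega_j$. A derivative in $p$ therefore equals $\theta^{-1}2^{ja/2}$ times a derivative in $\omega_j$. Two integrations by parts give

$$
|\partial_p^2(F_j-F_{j-1})|\le Kd\,\|\rho''\|_1\,\theta^{-2}\,2^{-j(1-a)} .
$$

Since $F_0=\ln2$, summation yields

$$
\partial_p^2F_j\le\frac{Kd\,\|\rho''\|_1}{\theta^2(2^{1-a}-1)} . \tag{14}
$$

It remains to convert derivatives in $p$ into derivatives in $K$. For bonds $e\ne e'$, let $\chi_{ee'}(s,s')$ be the thermal covariance of their spin products when their couplings are set to $s$ and $s'$. It is nonnegative by the second Griffiths inequality.

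Split the partition function according to the values of the two products. Then

$$
Z^2\chi_{ee'}=4(Z_{++}Z_{--}-Z_{+-}Z_{-+}),
$$

and the right side does not depend on $s$ or $s'$. Since $Z$ increases with both couplings, $\chi_{ee'}(s,s')\ge\chi_{ee'}(K,K)$ for $s,s'\in[0,K]$.

The average of $\ln Z$ over the bonds is multilinear in the $p_e$. Summing over ordered pairs,

$$
\partial_p^2E\ln Z=\sum_{e\ne e'}E\int_0^K\!\!\int_0^K\chi_{ee'}(s,s')\,ds\,ds'\ \ge\ K^2\sum_{e\ne e'}E\,\chi_{ee'}(K,K).
$$

On the other hand, $\partial_K^2E\ln Z$ is at most the last sum plus the number of bonds. Hence

$$
\partial_K^2F_j\le d+K^{-2}\partial_p^2F_j .
$$

An upper bound on the second derivative survives the limit $j\to\infty$. Together with (14), this proves the last result.

**Result 3.** *In every dimension and for every $K>0$, the specific heat of the model (13) satisfies*

$$
f''(K)\le d\left[1+\frac{\|\rho''\|_1}{K\theta^2(2^{1-a}-1)}\right]. \tag{15}
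$$

*The compressible magnet is elastically stable whenever*

$$
\frac{J_1^2}{\phi}\,d\left[\beta+\frac{\|\rho''\|_1}{J_0\,\theta^2(2^{1-a}-1)}\right]<1. \tag{16}
$$

For weak clustering, the admissible value of $J_1^2/\phi$ is thus at least proportional to the variance $\theta^2$. The bound (15) is uniform in the mean concentration $p$, so it holds down to the percolation threshold.

## 4 Conclusions

We have proved that quenched disorder can make weak compressibility harmless in a three-dimensional Ising magnet. For the three classes considered, the stability predicted in Ref. [4] holds with no expansion in the dimension or in the strength of the disorder. The volume and energy are continuous, the specific heat is bounded, and the magnetization is the rigid one up to a bi-Lipschitz change of the control parameter. When $b=0$ or $\kappa=0$, the free energy of the compressible magnet is infinitely differentiable through its ordering transition.

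Three limitations should be stated.

1. We have not proved stability of the classical three-dimensional magnet with independent point vacancies alone, which is the original setting of Ref. [4]. Results 1 and 2 need broad, smoothly distributed couplings or fields, and Result 3 needs slowly decaying correlations.
2. We have shown that compressibility adds no jump to the magnetization. We have not addressed the continuity of the rigid magnetization itself.
3. The strain is uniform, as in Domb's model. Instabilities at nonzero wave vector [3] are not treated.

Some restriction on the disorder or the dimension appears unavoidable. If the planar diluted Ising model has the predicted double-logarithmic specific heat [9], Eq. (2) gives a volume jump at every nonzero MEC. The rounding theorem [8] does not prevent this, because the uniform strain has infinite range. Protection against compressibility is therefore a stronger property than the absence of a latent heat, and it has to be established separately for each kind of disorder.

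## References

[1] O.K. Rice, J. Chem. Phys. **22**, 1535 (1954); C. Domb, J. Chem. Phys. **25**, 783 (1956).

[2] A.I. Larkin and S.A. Pikin, Sov. Phys. JETP **29**, 891 (1969).

[3] J. Sak, Phys. Rev. B **10**, 3957 (1974); D.J. Bergman and B.I. Halperin, Phys. Rev. B **13**, 2145 (1976).

[4] Y. Shapir and S. Galam, Physica A **224**, 669 (1996); arXiv:cond-mat/9606121.

[5] A.B. Harris, J. Phys. C **7**, 1671 (1974).

[6] S.V. Belim and V.V. Prudnikov, Phys. Solid State **43**, 1353 (2001).

[7] J.T. Chayes, L. Chayes, D.S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[8] M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989); R.L. Greenblatt, M. Aizenman and J.L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).

[9] Vik.S. Dotsenko and Vl.S. Dotsenko, Adv. Phys. **32**, 129 (1983).

[10] R. Mahfouf, arXiv:2509.08928; OpenAI, *Quenched SLE₃ limits for general weak random-bond Ising models*, preprint (2026), github.com/openai/math.

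[11] B.M. McCoy and T.T. Wu, Phys. Rev. **176**, 631 (1968).

[12] F. Comets, G. Giacomin and R.L. Greenblatt, Commun. Math. Phys. **369**, 171 (2019).

[13] D.S. Fisher, Phys. Rev. B **51**, 6411 (1995); O. Motrunich, S.-C. Mau, D.A. Huse and D.S. Fisher, Phys. Rev. B **61**, 1160 (2000).

[14] A. Weinrib and B.I. Halperin, Phys. Rev. B **27**, 413 (1983).

[15] M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[16] S. Ott, Commun. Math. Phys. **374**, 1361 (2020).

[17] G. Giacomin and F.L. Toninelli, Commun. Math. Phys. **266**, 1 (2006).

[18] M. Campanino and A. Klein, Commun. Math. Phys. **135**, 483 (1991); M. Campanino, A. Klein and J.F. Perez, Commun. Math. Phys. **135**, 499 (1991); A. Klein, Ann. Probab. **22**, 1227 (1994).
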